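\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem{question}

\newcommand{\bits}{\{0,1\}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\FD}{\mathrm{D}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\choice}{\mathrm{choose}}
\newcommand{\agree}{\mathrm{agree}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\E}{\mathbb{E}}

\title{A Greedy Proof That Choosing an Instance Barely Helps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1-out-of-$k$ problem $\choice^k_{\mathcal R}$ hands two players $k$ instances of a communication problem~$\mathcal R$, with no input repeated on either side, and lets them solve whichever instance they like.
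Chukhin, Kulikov, Mihajlin, and Smal (2026) proved that every total relation~$\mathcal R$ with $n$-bit inputs and output set~$O$ satisfies
\[\CC(\mathcal R)\le\max\{\CC(\choice^k_{\mathcal R}),\lceil\log_2|O|\rceil\}+O(\log k+\log n).\]
Their proof combines a hybrid argument with Zermelo's theorem, the minimax theorem, and Valiant's majority amplification.

We give a short proof of the full theorem that invokes no outside result.
The hybrid argument is needed only for uniform distributions, and it has no cases.
Minimax and majority are replaced by one greedy step: take a large easy subrectangle, take another one in the rows it missed and the columns it kept, and join the two with one bit of communication.
The additive loss becomes explicit and is at most $5\log_2k+4\log_2n+9$.
\end{abstract}

\section{Choosing Which Instance to Solve}\label{sec:introduction}

Let Alice hold $k$ different inputs $x_1,\ldots,x_k$ to a communication problem, and let Bob hold $k$ different inputs $y_1,\ldots,y_k$.
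Their task is to settle on a position~$i$ and solve the instance $(x_i,y_i)$.
They could fix $i=1$ in advance, but they may also let the position emerge from the conversation, and the question is how many bits this can save.
There is no immediate reduction from a single instance, because a player is not allowed to fill all positions with the same input.

Beimel, Ben Daniel, Kushilevitz, and Weinreb~\cite{BBKW14} studied choice problems of this kind as relatives of the direct-sum question.
The version with distinct inputs is due to Dinur and Meir~\cite{DM16}, who came to it from the conjecture of Karchmer, Raz, and Wigderson~\cite{KRW95} on the formula depth of compositions.
Dinur and Meir conjectured that the saving is at most polylogarithmic in the input length~$n$, for protocols as well as for formulas.
For a long time, the general lower bound, derived from the work of Feder, Kushilevitz, Naor, and Nisan~\cite{FKNN95}, retained only the square root of the communication complexity.
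Recently, Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26} bounded the saving by $O(\log k+\log n)$, which confirms the conjectures for quasipolynomial~$k$.
Theirs is the only earlier proof of this bound that we know of, and we give a simpler one.

\subsection{Choosing Saves Only Logarithmically Many Bits}

\paragraph{Search problems.}
The main theorem of~\cite{CKMS26} concerns a total relation $\mathcal R\subseteq A\times B\times O$ and the problem $\choice^k_{\mathcal R}$ of finding a pair $(i,o)$ with $(x_i,y_i,o)\in\mathcal R$.
We prove it with explicit constants.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
If $\mathcal R\subseteq A\times B\times O$ is total, $n\ge1$, and $1\le k\le|A|,|B|\le2^n$, then
\[\CC(\mathcal R)\le\max\left\{\CC(\choice^k_{\mathcal R}),\lceil\log_2|O|\rceil\right\}+5\log_2k+4\log_2n+9.\]
\end{restatable}

For $k\ge2$, the loss is $O(\log k+\log n)$, and for $k=1$ the two problems coincide.
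So this is the theorem of~\cite{CKMS26} in its full range.

\paragraph{Boolean functions and formula depth.}
As in~\cite{CKMS26}, the bounds for the two conjectures of Dinur and Meir are special cases.
Below, $\FD$ denotes De~Morgan formula depth, and $\agree^k_f$ asks for the value of~$f$ given $k$ distinct inputs that are promised to share it.

\begin{restatable}{corollary}{mainCorollary}\label{cor:main}
Let $k,n\ge1$.
If $F\colon A\times B\to\bits$ has $k\le|A|,|B|\le2^n$, and $f\colon\bits^n\to\{0,1,*\}$ takes each of the values $0$ and~$1$ at least $k$ times, then
\begin{align*}
\CC(F)&\le\CC(\choice^k_F)+5\log_2(kn)+10,\\
\FD(f)&\le\FD(\agree^k_f)+5\log_2(kn)+10.
\end{align*}
\end{restatable}

\subsection{What Becomes Simpler}

We keep the two-stage plan of~\cite[Section~5]{CKMS26}: a hybrid argument finds an easy rectangle that is slightly larger than trivial, and this small advantage is then amplified.
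We build both stages from one elementary fact, namely that two rectangles can be glued with one bit (Lemma~\ref{lem:glue}).

\paragraph{Amplifying the advantage.}
This is the main change.
The proof in~\cite{CKMS26} uses the minimax theorem to obtain a random rectangle that favors every input simultaneously.
It then cites Valiant's amplification~\cite{Val84} to get a formula whose leaves are rectangles, and converts this formula into a protocol.
We replace these three steps by a direct recursion on subrectangles, analyzed by one inequality (Lemma~\ref{lem:greedy}).
The recursion only counts rows and columns, so it needs no hard distributions and no guarantee for individual inputs.

\paragraph{Finding the advantage.}
The proof in~\cite{CKMS26} works with forcing strategies in games on the protocol tree, and it ensures distinctness by a separate case for heavy inputs and a collision estimate for light ones.
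We use an induction on the protocol and remove the distinctness condition before any sampling takes place.
The hybrid probabilities then run exactly from zero to one, and the advantage is $1/k$ in place of~$1/k^2$, at the price of at most $\lceil\log_2k\rceil+2$ more bits (Lemma~\ref{lem:large}).

\section{Proof Ideas}\label{sec:ideas}

We outline the two stages and say where their ingredients come from.

\subsection{A Large Easy Subrectangle}

Call a rectangle easy if $\mathcal R$ can be solved on it with about $\CC(\choice^k_{\mathcal R})$ bits.
A Boolean function on $A\sqcup B$ describes a rectangle, whose rows are its zeros in~$A$ and whose columns are its ones in~$B$.
We read a protocol for $\choice^k_{\mathcal R}$ as an AND--OR formula in $k$ arguments from $A\sqcup B$, as in the translations of Karchmer and Wigderson~\cite{KW90} and Razborov~\cite{Raz90}.
Evaluating this formula corresponds to deciding the games of~\cite{CKMS26}.
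Whenever all arguments but one are fixed, it describes an easy rectangle.

Two extra gates handle repeated entries; they extend the equality tests used for $k=2$ in~\cite[Section~4]{CKMS26}.
The resulting function is zero on all of~$A^k$ and one on all of~$B^k$.
Now take any rectangle $X\times Y$ and replace $k$ random rows by $k$ random columns, one at a time, as in the classical hybrid argument~\cite{Yao82,GM84}.
Some replacement raises the probability of the value one by at least~$1/k$.
This gives an easy subrectangle whose two side densities add up to at least $1+1/k$.

\subsection{The Greedy Step}

The players could test whether their inputs lie in this subrectangle and recurse if they do not, but that gives a loss of $O(kn)$ bits.
Instead, we strengthen the guarantee itself.
Suppose that every rectangle has an easy subrectangle with an $a$~fraction of its rows and a $b$~fraction of its columns.
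Take one, take a second one in the missed rows and the kept columns, and glue them.
For one bit, the guarantee changes from $(a,b)$ to $(2a-a^2,b^2)$.
The new guarantee again holds in every rectangle, so the step can be iterated.

To keep the two sides balanced, we ask for these fractions only in expectation.
A step for the rows and a step for the columns, made in random order, then turn $(a,a)$ into $(a',a')$ with $a'=3a^2-2a^3$.
Starting from $a=1/2+1/(4k)$, after $O(\log k+\log n)$ rounds the expected number of missed inputs is below one.

This recursion has several ancestors.
Calling a weak procedure recursively on filtered inputs is the idea of Schapire's boosting~\cite{Sch90}, and balancing the two sides by mixing in a constant hypothesis is used by Long and Servedio~\cite{LS05}.
The polynomials are those of Valiant's AND--OR trees~\cite{Val84}, whose random mixtures were studied by Papadimitriou, Petti, and Vempala~\cite{PPV16}.
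The map $3a^2-2a^3$ is also that of majority of three~\cite{Sch90,Gol20}.
Gluing is standard; see~\cite{Mac26} for a recent use.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Protocols, Choice, and Agreement}

All sets are finite.
An output~$o$ is \emph{valid} for $(x,y)$ if $(x,y,o)\in\mathcal R$, and $\mathcal R$ is \emph{total} if every pair has a valid output.
Protocols are deterministic binary trees with outputs written at the leaves, and $\CC(\mathcal R)$ is the least depth of a protocol whose output is always valid.
A function is treated as the relation given by its graph.

Let $\Inj_k(A)$ consist of the tuples in~$A^k$ without repeated entries.
The problem $\choice^k_{\mathcal R}$ has inputs $(x_1,\ldots,x_k)\in\Inj_k(A)$ and $(y_1,\ldots,y_k)\in\Inj_k(B)$, and its valid outputs are the pairs $(i,o)$ such that $o$ is valid for $(x_i,y_i)$.

The following notions are needed only for Corollary~\ref{cor:main}.
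For $f\colon\bits^n\to\{0,1,*\}$, let $\FD(f)$ be the least depth of a fan-in-two De~Morgan formula that agrees with~$f$ wherever $f\ne*$.
The partial function $\agree^k_f$ equals~$b$ on $\Inj_k(f^{-1}(b))$ for $b\in\bits$ and is undefined elsewhere.
In the total relation $\KW_f$, the inputs are $x\in f^{-1}(0)$ and $y\in f^{-1}(1)$, and the valid outputs are the coordinates where they differ.
Karchmer and Wigderson~\cite{KW90} proved that $\FD(f)=\CC(\KW_f)$ whenever $f$ takes both values $0$ and~$1$.

\subsection{Rectangles and Gluing}

Fix a total relation $\mathcal R\subseteq A\times B\times O$ with $A$ and $B$ nonempty.
A \emph{rectangle} $X\times Y$ is specified by a set of rows $X\subseteq A$ and a set of columns $Y\subseteq B$; we keep track of both sides even if one is empty.
A \emph{subrectangle} is obtained by passing to subsets of the two sides.
The \emph{cost} of a rectangle is the least depth of a protocol whose output is valid for all its pairs.
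Thus $A\times B$ has cost $\CC(\mathcal R)$, a rectangle with an empty side has cost zero, and passing to a subrectangle never raises the cost.

\begin{lemma}[Gluing]\label{lem:glue}
If $X_0\times Y_0$ and $X_1\times Y_1$ have cost at most~$d$, then
\[(X_0\cup X_1)\times(Y_0\cap Y_1)\qquad\text{and}\qquad(X_0\cap X_1)\times(Y_0\cup Y_1)\]
have cost at most $d+1$.
\end{lemma}
\begin{proof}
In the first rectangle, Alice sends a bit~$j$ with $x\in X_j$; in the second, Bob sends a bit~$j$ with $y\in Y_j$.
Either way, $(x,y)\in X_j\times Y_j$, and the players run the protocol for that rectangle.
\end{proof}

\section{The 1-out-of-\texorpdfstring{$k$}{k} Theorem}\label{sec:proof}

This section contains the whole proof of the main theorem.

\mainTheorem*

We first deduce the corollary.

\mainCorollary*
\begin{proof}
The first bound is Theorem~\ref{thm:main} with $|O|=2$.
For the second, note that the KW game of $\agree^k_f$ is $\choice^k_{\KW_f}$ by definition.
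Apply Theorem~\ref{thm:main} to $\KW_f$, for which $\lceil\log_2|O|\rceil\le\log_2n+1$, and translate both sides into formula depth by~\cite{KW90}.
\end{proof}

The theorem follows from two lemmas.
The first finds a large easy subrectangle in every rectangle.

\begin{lemma}\label{lem:large}
Let $d=\max\{\CC(\choice^k_{\mathcal R}),\lceil\log_2k\rceil+\lceil\log_2|O|\rceil\}+2$.
Every rectangle $X\times Y$ with nonempty sides has a subrectangle $X'\times Y'$ of cost at most~$d$ such that
\begin{equation}\label{eq:large}
\frac{|X'|}{|X|}+\frac{|Y'|}{|Y|}\ge1+\frac1k.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=A\sqcup B$ be the disjoint union.
Fixing all arguments but one of a function $Z^k\to\bits$ leaves a function $g\colon Z\to\bits$, and we call the rectangle
\[\{x\in A:g(x)=0\}\times\{y\in B:g(y)=1\}\]
a \emph{section} of the original function.
The \emph{cost} of a function is the largest cost of its sections.
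The AND of two functions unites the rows and intersects the columns of their corresponding sections, and the OR does the opposite.
So, by Lemma~\ref{lem:glue}, the AND and the OR of two functions of cost at most~$c$ have cost at most $c+1$.

We first turn an optimal protocol for $\choice^k_{\mathcal R}$ into such a function.
Each node~$v$ has its usual rectangle of tuples $\mathcal A_v\times\mathcal B_v$: the root has $\Inj_k(A)\times\Inj_k(B)$, and at an inner node the speaker's side is split between the children.
From the leaves up, we construct $G_v\colon Z^k\to\bits$ that is zero on~$\mathcal A_v$, is one on~$\mathcal B_v$, and has cost at most the depth of the subtree at~$v$.
\begin{itemize}
\item At a leaf with output $(i,o)$, let $S$ and $T$ be the sets of $i$th entries of tuples in $\mathcal A_v$ and in~$\mathcal B_v$, so that $o$ is valid throughout $S\times T$.
Put $G_v(z)=1$ exactly when $z_i\in(A\setminus S)\cup T$.
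Every section of $G_v$ equals $S\times T$ or has an empty side, so the cost is zero.
\item At a node of Alice, take the AND of the children's functions: a tuple in $\mathcal A_v$ makes one of them zero, and a tuple in $\mathcal B_v$ makes both of them one.
At a node of Bob, take the OR.
\end{itemize}
Let $G$ be the function at the root.

Next, we allow repeated entries.
Let $E_A(z)=1$ exactly when some element of~$A$ occurs more than once in~$z$, and define $E_B$ in the same way.
Then
\[H=(G\wedge\neg E_A)\vee E_B\]
is zero on all of~$A^k$ and one on all of~$B^k$.
A section of $\neg E_A$ is either $A\times\varnothing$ or $S\times B$, where $S$ is the set of fixed arguments that lie in~$A$.
Since $|S|<k$, its cost is at most $\lceil\log_2k\rceil+\lceil\log_2|O|\rceil$: Alice names her input, and Bob names a valid output.
The sections of $E_B$ are symmetric, so $H$ has cost at most~$d$.

Finally, draw $x_1,\ldots,x_k\in X$ and $y_1,\ldots,y_k\in Y$ uniformly and independently, and put
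\[p_j=\E\,H(y_1,\ldots,y_j,x_{j+1},\ldots,x_k).\]
As $p_0=0$ and $p_k=1$, we have $p_i-p_{i-1}\ge1/k$ for some~$i$.
By averaging, there are fixed values of the other arguments for which $g(z)=H(y_1,\ldots,y_{i-1},z,x_{i+1},\ldots,x_k)$ satisfies
\[\Pr_{y\in Y}[g(y)=1]-\Pr_{x\in X}[g(x)=1]\ge\frac1k.\]
This is~\eqref{eq:large} for $X'=\{x\in X:g(x)=0\}$ and $Y'=\{y\in Y:g(y)=1\}$, and $X'\times Y'$ is a subrectangle of a section of~$H$.
\end{proof}

The second lemma grows these subrectangles until they fill $A\times B$.

\begin{lemma}\label{lem:greedy}
Let $k,n\ge1$ and $|A|,|B|\le2^n$.
If every rectangle $X\times Y$ with nonempty sides has a subrectangle of cost at most~$d$ satisfying~\eqref{eq:large}, then $\CC(\mathcal R)\le d+2\lceil\log_{3/2}(2kn)\rceil$.
\end{lemma}
\begin{proof}
For $a,b\in[0,1]$, say that \emph{$c$ bits achieve $(a,b)$} if every rectangle $X\times Y$ has a random subrectangle $X'\times Y'$, always of cost at most~$c$, with
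\[\E|X'|\ge a|X|\qquad\text{and}\qquad\E|Y'|\ge b|Y|.\]
A rectangle with an empty side meets this requirement by taking $X'=X$ and $Y'=Y$.

To begin with, $d$ bits achieve $(a,a)$ for $a=1/2+1/(4k)$.
Indeed, let the subrectangle from the assumption contain an $\alpha$~fraction of~$X$ and a $\beta$~fraction of~$Y$.
Take it with probability~$1/2$, take $X\times\varnothing$ with probability $(1-\alpha+\beta)/4$, and take $\varnothing\times Y$ with probability $(1+\alpha-\beta)/4$.
On both sides, the expected fraction is $(1+\alpha+\beta)/4\ge1/2+1/(4k)$.

The greedy step is the following:
\begin{equation}\label{eq:step}
\text{if $c$ bits achieve $(a,b)$, then $c+1$ bits achieve $(2a-a^2,\,b^2)$ and $(a^2,\,2b-b^2)$.}
\end{equation}
To see this, use the hypothesis to draw $X_0\times Y_0$ inside $X\times Y$, and use it again to draw $X_1\times Y_1$ inside $(X\setminus X_0)\times Y_0$.
By Lemma~\ref{lem:glue}, the rectangle $(X_0\cup X_1)\times Y_1$ has cost at most $c+1$.
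Conditioning on the first draw gives
\[\E|X\setminus(X_0\cup X_1)|\le(1-a)\,\E|X\setminus X_0|\le(1-a)^2|X|,\qquad\E|Y_1|\ge b\,\E|Y_0|\ge b^2|Y|.\]
This yields the first pair in~\eqref{eq:step}, and exchanging rows with columns yields the second.

Now suppose that $c$ bits achieve $(a,a)$, where $a=1-\varepsilon/2$ and $0\le\varepsilon\le1$.
Applying the two rules of~\eqref{eq:step} in the two possible orders, we see that $c+2$ bits achieve both $(u,v)$ and $(v,u)$, where $u=(2a-a^2)^2$ and $v=2a^2-a^4$.
Choosing between the two by a fair coin, they achieve $(a',a')$ with
\[a'=\frac{u+v}2=3a^2-2a^3=1-\frac{\varepsilon^2(3-\varepsilon)}4\ge1-\frac{\varepsilon^{3/2}}2,\]
because $2-\sqrt\varepsilon\,(3-\varepsilon)=(1-\sqrt\varepsilon)^2(2+\sqrt\varepsilon)\ge0$.
In other words, two more bits replace $\varepsilon$ by~$\varepsilon^{3/2}$.

We start from $\varepsilon=1-1/(2k)\le e^{-1/(2k)}$, so after $t=\lceil\log_{3/2}(2kn)\rceil$ rounds we have $\varepsilon\le e^{-n}$.
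Hence $A\times B$ has a random subrectangle of cost at most $d+2t$ for which the expected number of missed rows and columns is at most $e^{-n}(|A|+|B|)/2\le(2/e)^n<1$.
Some outcome misses nothing, so $A\times B$ itself has cost at most $d+2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:large} and~\ref{lem:greedy} give $\CC(\mathcal R)\le d+2\lceil\log_{3/2}(2kn)\rceil$ with
\[d\le\max\{\CC(\choice^k_{\mathcal R}),\lceil\log_2|O|\rceil\}+\log_2k+3.\]
Since $(3/2)^2>2$, we have $2\lceil\log_{3/2}(2kn)\rceil\le4\log_2k+4\log_2n+6$, and the theorem follows.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Avoiding amplification.}
Lemma~\ref{lem:greedy} implies Valiant's theorem that majority has monotone formulas of logarithmic depth.
Indeed, consider the monotone KW game of majority on an odd number~$n$ of bits.
In any rectangle with nonempty sides, the conditions $x_j=0$ and $y_j=1$ cut out a subrectangle of cost zero, and on average over~$j$ it satisfies~\eqref{eq:large} with $k=n$.
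So any argument that uses only the conclusion of Lemma~\ref{lem:large} also proves Valiant's theorem.

\begin{question}
Can Theorem~\ref{thm:main} be proved without amplifying a small advantage?
\end{question}

\paragraph{The dependence on the number of instances.}
Our hybrid argument still divides the advantage by~$k$, so it does not settle the conjectures of~\cite{DM16} for exponentially many instances, a case also left open in~\cite{CKMS26}.

\begin{question}
Does Corollary~\ref{cor:main} hold with a loss that is polylogarithmic in~$n$ and independent of~$k$?
\end{question}

\section*{AI Methodology Statement}

The proof and the text were produced by an AI system (Claude, Anthropic) in response to a request for a simpler proof of the main theorem of~\cite{CKMS26}.
The theorem and the two-stage plan belong to the authors of that paper, and the other borrowed ideas are credited in Section~\ref{sec:ideas}.

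\end{document}
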